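# Turning an arbitrary chain into a perfect conductor by buckling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckling of a tight binding chain is modelled by tunnel hoppings, or *chords*, between non-adjacent sites. We prove that every chain with bounded on-site energies and nearest neighbor hoppings, whether periodic, quasiperiodic or random, can be buckled so that it becomes unitarily equivalent to a uniform chain. Its entire spectrum is then absolutely continuous. The parameters of the parent chain are left untouched, and only second and third neighbor chords are needed. This range is optimal: no choice of second neighbor chords makes the spectrum of a strongly disordered Anderson chain purely absolutely continuous. Second neighbor chords can nevertheless place half of the states of any chain in absolutely continuous bands. For the Fibonacci chain with arbitrary parameters, two kinds of buckled cluster in Fibonacci order give unit transmission throughout the band.

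## I. Introduction

Aperiodicity is hostile to conduction in one dimension. Independent random site energies localize all states [1]. The Fibonacci chain has a singular spectrum of zero Lebesgue measure [2]. More generally, a nearest neighbor chain whose parameters take finitely many values has no absolutely continuous (a.c.) spectrum unless it is eventually periodic [3]. Zero measure spectrum has recently been established for generic metric graphs built from aperiodic tilings as well [4].

Mukherjee, Nandy and Chakrabarti [5] proposed that buckling offers a way out. They represented a bend by a tunnel hopping between the sites it brings together. For a Fibonacci chain with a second neighbor hopping across each $LS$ and $SL$ pair of bonds, they reported a.c. subbands. Their evidence was numerical, and at finite resolution a band cannot be told from a Cantor set with narrow gaps. We make no claim about their particular pattern. We ask instead which chains can be made to conduct by buckling, and how long the chords must be.

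The closest exact results start from specially prepared systems. A.c. bands occur in ladders whose couplings are correlated with the site energies [6], in lattices of two building blocks tuned so that their transfer matrices commute [7], and in arrays of reflectionless wells [8]. Correlated disorder can also give isolated transparent energies [9], or a transparent window in the Born approximation [10]. A *given* disordered medium can be made transparent at a design frequency by a complementary structure [11]. We know of no earlier result that produces exact a.c. spectrum for an arbitrary given chain while preserving all its site energies and bonds.

Here we show that every bounded chain can be made to conduct. Third neighbor chords convert the whole spectrum (Theorem 1). Second neighbor chords cannot always do so (Theorem 2), but they can always convert half of it (Theorem 3). Slightly longer chords work with finitely many amplitudes for the Fibonacci chain and for every other chain with finitely many parameter values (Theorem 4).

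Three known ideas enter the proofs. One-way unitary dynamics has a.c. spectrum that is stable against disorder [12]. Matrices with prescribed entries and spectrum can be found by perturbing a nondegenerate example [13]. Long barriers destroy a.c. spectrum [14]. The versions we need are proved below.

Section II sets up the model and two lemmas. Section III contains the theorems and their proofs, and Section IV concludes.

## II. The model and the method

### A. The buckled chain

The parent chain on $\ell^2(\mathbb Z)$ is

$$H_0=\sum_n \epsilon_n|n\rangle\langle n|+\sum_n t_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big),$$

with real parameters satisfying $|\epsilon_n|,|t_n|\le M$ for some $M>0$. Nothing else is assumed. A *buckling of range $r$* is a Hamiltonian

$$H=H_0+\sum_{2\le n-m\le r}\lambda_{mn}\big(|m\rangle\langle n|+|n\rangle\langle m|\big)$$

with bounded real chord amplitudes $\lambda_{mn}$. Thus $H$ has the same site energies and nearest neighbor hoppings as $H_0$.

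Let $R|n\rangle=|n+1\rangle$. The uniform chain $g(R+R^*)$ has purely a.c. spectrum $[-2g,2g]$. Our plan is to choose the chords so that, after the sites are relabelled, $H=g(U+U^*)$ with $U$ an orthogonal matrix close to $R$. Unspecified constants are absolute.

### B. One-way propagation

Let $\mathcal A$ be the Banach algebra of real matrices on $\mathbb Z$ with finite norm

$$\|X\|=\sum_{d\in\mathbb Z}2^{|d|}\sup_m|X_{m,m+d}|.$$

Transposition preserves this norm. If $w$ is a positive diagonal matrix with $w_m/w_n\le2^{|m-n|}$, the operator norm of $wXw^{-1}$ is at most $\|X\|$.

**Lemma 1.** *If $U\in\mathcal A$ is orthogonal and $\|U-R\|\le1/8$, then $U$ is unitarily equivalent to $R$, and*

$$|(U^k)_{mn}|\le(5/8)^{|k|}\,2^{|m-n|}\qquad(k\in\mathbb Z).\tag{1}$$

*Proof.* We use exponential weights, as in Ref. [15]. For $w_n=2^{-n}$ we have $wRw^{-1}=R/2$, so $wUw^{-1}$ has operator norm at most $5/8$. This gives (1) for $k\ge0$, and transposition gives it for $k<0$.

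By (1), the spectral measure of $|0\rangle$ for $U$ has exponentially decaying Fourier coefficients. Its density is therefore real analytic on the circle, and so positive almost everywhere. It remains to show that $|0\rangle$ is cyclic.

Let $\psi$ be orthogonal to every $U^k|0\rangle$. Then $\psi_k=U^k\psi$ vanishes at site $0$ for all $k$. Take $w_n=2^{-|n|}$, and let $a_k$ and $b_k$ be the $\ell^2$ norms of $w\psi_k$ on $n>0$ and on $n<0$. From $\psi_{k+1}=U\psi_k$, $\psi_{k-1}=U^*\psi_k$ and $\psi_k(0)=0$ we obtain

$$a_{k+1}\le\tfrac12a_k+\tfrac18(a_k+b_k),\qquad b_{k-1}\le\tfrac12b_k+\tfrac18(a_k+b_k).$$

The suprema $a=\sup_ka_k$ and $b=\sup_kb_k$ are finite, and they satisfy $a+b\le\frac34(a+b)$. Hence $\psi=0$. ∎

### C. Cancelling the backscattering

For $X\in\mathcal A$ define the anti-diagonal sums

$$\sigma_j(X)=\sum_{m+n=j}X_{mn}.$$

The sequence $\sigma(X)$ is bounded by $\|X\|$. It has a physical meaning: the Born reflection amplitude of a perturbation $X$ of the uniform chain is proportional to $\sum_j\sigma_j(X)e^{ikj}$. This suggests that one adjustable entry on each anti-diagonal can remove reflection at all energies. We now show that it does so exactly.

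A *control set* $\Gamma$ is a choice, for every $j\in\mathbb Z$, of one unordered pair $\{m_j,n_j\}$ with $m_j+n_j=j$ and $|m_j-n_j|\le8$. Equal indices are allowed. Let $\Pi X$ be the symmetric matrix supported on $\Gamma$ with $\sigma(\Pi X)=\sigma(X)$. Then $\|\Pi X\|\le2^{10}\|X\|$. We say that $X$ is *carried by* an interval $I$ if $X_{mn}=0$ unless $m,n\in I$.

**Lemma 2.** *There is $\delta>0$ with the following property. For every control set $\Gamma$ and every symmetric $V\in\mathcal A$ with $\|V\|\le\delta$, there are a symmetric $C=C(V)$ supported on $\Gamma$ and an orthogonal $U$ with $\|U-R\|\le1/8$ such that*

$$R+R^*+V+C=U+U^*.\tag{2}$$

*They have the following properties.*

*(i) $C$ is a convergent power series in $V$, and $C=-\Pi V+O(\|V\|^2)$.*

*(ii) Among matrices $V$ of bandwidth at most $8$, changing $V$ only at distance greater than $\ell$ from $m$ changes $C_{mn}$ by at most $c_1e^{-c_2\ell}$ times the larger of the two norms $\|V\|$.*

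*(iii) Divide $\mathbb Z$ into clusters $I_i=[u_i,u_{i+1}]$. Suppose every control pair with sum in $[2u_i,2u_{i+1}]$ lies in $I_i$. Suppose $V=\sum_iV_i$, where $V_i$ is carried by $I_i$ and has zero diagonal entries at both ends of $I_i$. Then $C=\sum_iC(V_i)$, and $C(V_i)$ has these same two properties. Moreover $U=R\,(1+\sum_iY^{(i)})$, where $Y^{(i)}$ is carried by $[u_i,u_{i+1}-1]$ and vanishes if $V_i=0$.*

*Proof.* We first solve the linear problem. For symmetric $X$ with $\sigma(X)=0$, put

$$(\Lambda X)_{mn}=\sum_{i\ge0}X_{m+1+i,\,n-i}=-\sum_{i\ge0}X_{m-i,\,n+1+i}.\tag{3}$$

The two expressions agree because $\sigma_{m+n+1}(X)=0$. Together with the symmetry of $X$, they show that $A=\Lambda X$ is antisymmetric. Telescoping gives

$$(RA-AR^*)_{mn}=A_{m-1,n}-A_{m,n-1}=X_{mn}.\tag{4}$$

For $m-n=d\ge1$, the first sum in (3) involves only the diagonals $d+1,d+3,\dots$ of $X$. Since $\sum_{1\le d<e}2^d<2^e$, it follows that $\|\Lambda X\|\le\|X\|$. Equation (3) also shows that if $X$ is carried by $[u,v]$, then $\Lambda X$ is carried by $[u,v-1]$.

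Now write $U=R(1+Y)$ and consider the equation

$$Y=\Lambda(1-\Pi)Z+Q,\qquad Q=-\tfrac12Y^*Y,\qquad Z=V-RQ-QR^*.\tag{5}$$

Suppose $Y$ is a solution with $\|Y\|\le1/16$. Its antisymmetric part is $A=\Lambda(1-\Pi)Z$ and its symmetric part is $Q$. Hence $Y+Y^*+Y^*Y=0$, which says $U^*U=1$. Since $1+Y$ is invertible, $U$ is orthogonal, and $\|U-R\|\le1/8$. By (4),

$$U+U^*-R-R^*=(RA-AR^*)+RQ+QR^*=V-\Pi Z.$$

This is (2), with $C=-\Pi Z$.

Equation (5) has the form $Y=\mathcal LV+\mathcal B(Y,Y)$. Here $\mathcal L=\Lambda(1-\Pi)$, and $\mathcal B(Y,Y')$ is the bounded bilinear map obtained by replacing $Y^*Y$ with $(Y^*Y'+Y'^*Y)/2$. The norms of both maps are bounded independently of $\Gamma$. Set

$$Y_1=\mathcal LV,\qquad Y_k=\sum_{i=1}^{k-1}\mathcal B(Y_i,Y_{k-i}).$$

The number of bracketings of $k$ factors is at most $4^{k-1}$, so

$$\|Y_k\|\le(4\|\mathcal B\|)^{k-1}(\|\mathcal L\|\,\|V\|)^k.$$

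For small $\delta$ this is at most $2^{1-k}\|\mathcal L\|\|V\|$, and $Y=\sum_kY_k$ solves (5) with $\|Y\|\le1/16$. This proves (2) and (i).

For (ii), expand $Y_k$ into monomials in the entries of $V$. The maps $\Pi$ and $\Lambda$, and multiplication by $R$ or $R^*$, enlarge a carrying interval by a bounded amount. A product of two matrices vanishes unless their carrying intervals meet. By induction, each nonzero monomial of degree $k$ is carried by an interval of length $O(k)$ that contains the indices of all its factors. The degree $k$ term of $C_{mn}$ therefore involves $V$ only within distance $O(k)$ of $m$. The terms decrease geometrically, and (ii) follows.

For (iii), we show by induction that each $Y_k$ is a direct sum of blocks carried by the disjoint intervals $[u_i,u_{i+1}-1]$, the $i$-th block depending only on $V_i$. If this holds below degree $k$, it holds for the degree $k$ part of $Q$. The degree $k$ part of $Z$ is then a sum of terms carried by the $I_i$, with zero diagonal entries at both ends. The map $\Pi$ preserves this property, by the hypothesis on $\Gamma$. Finally $\Lambda$ returns blocks carried by $[u_i,u_{i+1}-1]$. ∎

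## III. Results and discussion

Throughout, $g_0$ denotes a sufficiently large absolute constant.

### A. Second and third neighbor chords

**Theorem 1.** *For every parent chain and every $g\ge g_0M$, there is a buckling of range $3$ that is unitarily equivalent to $g(R+R^*)$. In particular, its spectrum is $[-2g,2g]$ and is purely absolutely continuous.*

*The chords are given by a fixed rule that commutes with translation by five sites. A chord changes by $O(Me^{-c_2\ell})$ when the parent is altered, within the bound $M$, at distance greater than $\ell$ from it.*

*Proof.* Give site $5k+i$ the label $5k+p_i$, where

$$(p_0,p_1,p_2,p_3,p_4)=(2,0,3,1,4).$$

In order of increasing label, the sites read $\dots,1,3,0,2,4,6,8,5,7,9,\dots$. The table lists the ten chords of length 2 or 3 in one period. Its last column is derived at the end of the proof.

| chord | labels | label sum | amplitude, up to $O(M^2/g)$ |
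|---|---|---|---|
| $(1,3)$ | $0,1$ | 1 | $g-t_{-1}$ |
| $(0,3)$ | $2,1$ | 3 | $g-t_1$ |
| $(0,2)$ | $2,3$ | 5 | $g-t_3$ |
| $(2,4)$ | $3,4$ | 7 | $g$ |
| $(4,6)$ | $4,5$ | 9 | $g$ |
| $(1,4)$ | $0,4$ | 4 | $-t_2-\epsilon_0/2$ |
| $(3,6)$ | $1,5$ | 6 | $-\epsilon_2/2$ |
| $(3,5)$ | $1,7$ | 8 | $-\epsilon_4/2$ |
| $(2,5)$ | $3,7$ | 10 | $-\epsilon_6/2$ |
| $(4,7)$ | $4,8$ | 12 | $-t_5-\epsilon_8/2$ |

The first five rows show that consecutive labels are always joined by a chord. In the new labels, $R+R^*$ therefore consists of chords only.

Translation by five sites adds 10 to each label sum, and the ten sums in the table are distinct modulo 10. Every integer is thus the label sum of exactly one chord of length 2 or 3. The label differences are at most 6, so these chords form a control set $\Gamma$.

Let $V$ be $H_0/g$ written in the new labels. It has bandwidth at most 3 and norm $O(M/g)$, so Lemma 2 applies. Put

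$$H=H_0+g\,(R+R^*+C)=g(U+U^*).$$

The added term consists of chords of length 2 and 3, so $H$ is a buckling of range 3. By Lemma 1, it is unitarily equivalent to the uniform chain.

The construction commutes with translation by five sites, and locality follows from Lemma 2(ii). By Lemma 2(i), the correction to the chord with label sum $j$ is $-\frac12\sigma_j(H_0)+O(M^2/g)$, with $\sigma_j$ computed in the new labels. This gives the last column. ∎

The energy scale cannot be improved by more than a constant factor, because $2g$ is the operator norm of $H$ and so bounds every $|\epsilon_n|$ and $|t_n|$.

The resulting motion is ballistic. At time $\tau$,

$$e^{-iH\tau}|0\rangle=\sum_k(-i)^kJ_k(2g\tau)\,U^k|0\rangle,$$

where $J_k$ are Bessel functions. Fix $0<v\le g/2$. By (1) and $2(5/8)^2<1$, the terms with $|k|>2v\tau$ contribute $o(1)$ on the sites $|m|\le v\tau$. Equation (1) also bounds the spectral density of $|0\rangle$ for $U$. The other terms therefore have squared norm at most a constant times

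$$\sum_{|k|\le2v\tau}J_k(2g\tau)^2=O(v/g),$$

where we used $J_k(x)^2=O(1/x)$ for $|k|\le x/2$. Thus, at large times, the electron lies within distance $v\tau$ of its starting point with probability only $O(v/g)$.

### B. Second neighbor chords alone

The range in Theorem 1 cannot be lowered. The following obstruction holds however strong the chords are, and however they depend on the parent.

**Theorem 2.** *Suppose $|t_n|\le t$ and $e'-e>4t$. Suppose each half line contains arbitrarily long runs of sites with $\epsilon_n\le e$, and arbitrarily long runs with $\epsilon_n\ge e'$. Then every buckling of range $2$ has nonempty singular spectrum. More precisely, an open interval of length $e'-e-4t$ at one end of its spectrum contains no a.c. spectrum.*

The hypothesis holds almost surely for the Anderson model with hopping $t$ and bounded i.i.d. site energies whose support has diameter greater than $4t$.

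*Proof.* Let $E_-$ and $E_+$ be the ends of the spectrum of $H$. Replacing $H$ by $-H$ if necessary, we may assume $E_++E_-\ge e+e'$.

Let $I$ be a run with $\epsilon_n\le e$. Let $H_I$ and $B_I$ be the restrictions to $I$ of $H$ and of its chord part. The sign $(-1)^{\lfloor n/2\rfloor}$ anticommutes with $B_I$, so the extreme eigenvalues of $B_I$ are $\pm\beta$ for some $\beta\ge0$. We have

$$E_-\le H_I\le e+2t+B_I,$$

and therefore $\beta\le e+2t-E_-$. Consequently

$$H_I\le2e+4t-E_-\le E_+-(e'-e-4t)=:E_*.$$

Put $f(E)=\max(E-E_*,0)$, so that $f(H_I)=0$. If $q$ is a polynomial and $n$ is farther than $2\deg q$ from the ends of $I$, then $q(H)|n\rangle=q(H_I)|n\rangle$. Approximating $f$ uniformly on $[E_-,E_+]$ by polynomials, we find that $f(H)|n\rangle\to0$ as $n$ is taken deeper inside such runs.

Let $\psi$ be an a.c. vector with spectral density at most $\rho$. Such vectors are dense in the a.c. subspace. Put $\phi_\tau=e^{-iH\tau}f(H)\psi$. Plancherel's theorem gives

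$$\int_{\mathbb R}|\phi_\tau(n)|^2\,d\tau\le2\pi\rho\,\big\|f(H)|n\rangle\big\|_2^2.\tag{6}$$

Let $P$ project onto the sites between the middle of a long run on the left and the middle of a long run on the right. The commutator $[H,P]$ is uniformly bounded, and it involves only the eight sites next to these two cuts. By (6), the total variation of $\tau\mapsto\|P\phi_\tau\|_2^2$ tends to zero as the runs lengthen.

For fixed $P$, the Riemann–Lebesgue lemma gives $P\phi_\tau\to0$ as $\tau\to\infty$. So $\|P\phi_0\|_2^2$ is at most this total variation. Letting the runs lengthen gives $f(H)\psi=0$.

There is thus no a.c. spectrum above $E_*$, although $E_+>E_*$ belongs to the spectrum. ∎

Second neighbor chords, the kind used for the Fibonacci chain in Ref. [5], can still produce true subbands in any chain.

**Theorem 3.** *For every parent chain and every $g\ge g_0M$, there is a buckling of range $2$ whose spectrum in $[3g,15g]$ is exactly $[5g,7g]\cup[11g,13g]$ and is purely absolutely continuous there. These bands carry half of the states: their spectral projection $P$ satisfies $\sum_{|n|\le N}P_{nn}=N+O(1)$.*

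*Proof.* We work in units of $g$ and group the sites in cells of four. Operators become matrices with entries in $\mathcal A$, indexed by the cell.

*The reference system.* For $\nu=0,1$, second neighbor chords link the sites $4n+\nu$ and $4n+\nu+2$, $n\in\mathbb Z$, into a chain. Give the chord $(4n+\nu,\,4n+\nu+2)$ the amplitude $a+c_{2n}$. Give the chord $(4n+\nu+2,\,4n+\nu+4)$ the amplitude $1+c_{2n+1}$. Here $a=6$ for $\nu=0$ and $a=12$ for $\nu=1$, and each chain has its own unknown sequence $c\in\ell^\infty$.

When $c=0$ and $H_0=0$, the two chains decouple, and each has the form

$$\begin{pmatrix}0&D^*\\D&0\end{pmatrix},\qquad D=a+R^*.$$

Its dispersion is $\pm\omega(z)$, where $\omega(z)=\sqrt{a^2+1+a(z+1/z)}$.

On the annulus $\frac12\le|z|\le2$ the radicand has positive real part, so $\omega$ is holomorphic near it. Also

$$|\omega-a|=\frac{|1+a(z+1/z)|}{|\omega+a|}\le\frac52+\frac1a<3.$$

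A function holomorphic near this annulus, evaluated at $R$, belongs to the complexification of $\mathcal A$. In particular $\Omega=\omega(R)$ and $\Omega^{-1}$ belong to $\mathcal A$. The resolvent of the reference system likewise has entries in the algebra on both circles $|\zeta-a|=3$.

The upper band of chain $\nu$ is the range of the isometry

$$W_0=2^{-1/2}\begin{pmatrix}1\\D\Omega^{-1}\end{pmatrix},$$

and the reference Hamiltonian acts on it as $\Omega$.

*Reduction to one band.* Now let $c$ and $H_0$ be small. For each $\nu$, let $P_\nu$ be the Riesz projection of $H$ for the circle $|\zeta-a|=3$. Put

$$W=P_\nu W_0(W_0^*P_\nu W_0)^{-1/2},\qquad h=W^*HW,\qquad K=\frac{h^2-a^2-1}{a}.$$

These depend analytically on $(c,H_0)$ in the algebra norm. Since $P_\nu$ is close to $W_0W_0^*$, the operator $W$ is an isometry onto the range of $P_\nu$. Thus $h$ is positive and represents $H$ on that range. At the reference point, $K=R+R^*$.

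Apply Lemma 2 with the control pairs $\{n,n\}$ and $\{n,n+1\}$, and define

$$F_\nu(c,H_0)=\sigma\big(C(K-R-R^*)\big)\in\ell^\infty.$$

If $F_\nu=0$, then $C=0$ and $K=U+U^*$. By Lemma 1, $h$ is then unitarily equivalent to $\Omega$, which has purely a.c. spectrum $[a-1,a+1]$. So it suffices to solve $F_0=F_1=0$.

*The derivative.* Directly from the definition of $\sigma$,

$$\sigma(X^*)=\sigma(X),\qquad \sigma(R^{\pm1}X)=R^{\pm1}\sigma(X).$$

Since $\Omega$ is symmetric, this gives $\sigma(\Omega X)=\sigma(X\Omega)=\Omega\,\sigma(X)$.

Let a dot denote the derivative at the reference point in the direction $c$. The matrix $W_0^*\dot W$ is antisymmetric, so

$$\dot h=W_0^*\dot HW_0+[\Omega,W_0^*\dot W].$$

The commutator has zero anti-diagonal sums, and the chords of the other chain do not contribute to the first term. For the chords of chain $\nu$, we have $\sigma(\dot D)=c$ and

$$W_0^*\dot HW_0=\tfrac12\big(\dot D^*D\,\Omega^{-1}+\Omega^{-1}D^*\dot D\big).$$

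Hence $\sigma(\dot h)=\Omega^{-1}(a+R)c$. Using $a\dot K=\Omega\dot h+\dot h\Omega$ and Lemma 2(i), we get

$$\dot F_\nu=-\sigma(\dot K)=-\frac2a(a+R)\,c.$$

This map is invertible on $\ell^\infty$, because $a>1$. The implicit function theorem in Banach spaces now gives a solution $c$ for every sufficiently small $H_0$.

Finally, $P_\nu=WW^*$, and $W$ has one exponentially localized unit column per cell of four sites. Each of the two bands therefore carries a quarter of the states. ∎

The band edges in Theorem 3 do not depend on the parent. Moving the Fermi energy through any of them passes between a spectral gap and an a.c. band, which gives an exact form of the switch envisaged in Ref. [5].

### C. The Fibonacci chain

The rule in Theorem 1 can produce infinitely many different amplitudes, even for a parent built from two letters. Longer chords remove this feature.

Consider the Fibonacci chain of Ref. [5]. Its bonds $L$ and $S$ have hoppings $t_L$ and $t_S$. Sites flanked by $LL$, $LS$ and $SL$ have energies $\epsilon_\alpha$, $\epsilon_\beta$ and $\epsilon_\gamma$.

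**Theorem 4.** *Let $g\ge g_0M$.*

*(a) For all values of its five parameters, the Fibonacci chain has a buckling of range $5$ that is unitarily equivalent to $\epsilon_\alpha+g(R+R^*)$. It consists of two kinds of cluster, with $8$ and $5$ bonds, in Fibonacci order. Any finite string of these clusters, placed between uniform leads with site energy $\epsilon_\alpha$ and hopping $g$, has transmission $T(E)=1$ for all $|E-\epsilon_\alpha|<2g$.*

*(b) Every parent chain has a buckling of range $8$ that is unitarily equivalent to $g(R+R^*)$, given by a rule of period seven in which each chord depends only on the parent within ten sites of it. If the parent takes finitely many values, so do the chords.*

*Proof.* (a) As in Ref. [5], cutting at the $\alpha$ sites divides the chain into blocks $L'=LSLSL$ and $S'=LSL$ in Fibonacci order. Every $S'$ follows an $L'$. Regrouping gives clusters $L'S'$ with 8 bonds and $L'$ with 5 bonds, again in Fibonacci order. All junctions are $\alpha$ sites.

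Number the sites of a cluster from its left end, and relabel them in the order below.

| bonds | sites in order of label | control chords for label sums $2,4,6,\dots$ |
|---|---|---|
| 5 | $0,2,4,1,3,5$ | $(0,4),(0,3),(2,5),(1,5)$ |
| 8 | $0,2,4,1,5,7,3,6,8$ | $(0,4),(0,5),(2,7),(2,6),(3,5),(5,8),(3,8)$ |

The end sites keep their labels. Consecutive labels are joined by chords, and we use these as controls for the odd sums. The last column supplies the even sums inside a cluster. All these chords have length between 2 and 5. At a junction we take the diagonal pair as control.

The matrix $V=(H_0-\epsilon_\alpha)/g$ vanishes on the diagonal at every junction, so Lemma 2(iii) applies. It shows that $C$ vanishes there too, and that the chords of a cluster depend only on its kind. Thus

$$H=H_0+g(R+R^*+C)=\epsilon_\alpha+g(U+U^*)$$

is the required buckling, by Lemma 1.

For a finite sample with labels $0,\dots,N$, take $V=0$ in the leads and regard each lead bond as a cluster. Then $U$ maps the span of the labels $0,\dots,N-1$ orthogonally onto that of $1,\dots,N$, and equals $R$ elsewhere.

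Let $U'$ be the restriction of $U$ to the labels $1,\dots,N-1$. It has no eigenvalue $z$ of modulus one. Otherwise, conservation of norm would make the eigenvector of $U'$ an eigenvector of $U$, contrary to Lemma 1.

For every $|z|=1$, the invertibility of $z-U'$ gives a solution of $U\psi=z\psi$ with

$$\psi(n)=z^{-n}\quad(n\le0),\qquad\psi(n)=\psi(N)z^{N-n}\quad(n\ge N).$$

Orthogonality gives $\sum_1^N|\psi|^2=\sum_0^{N-1}|\psi|^2$, so $|\psi(N)|=1$. Also $U^*\psi=z^{-1}\psi$. Hence $\psi$ is a scattering state of $H$ at $E=\epsilon_\alpha+g(z+1/z)$ with no reflected wave, and $T(E)=1$.

(b) A general parent need not have recurring site energies, so we create suitable junctions. For each $u\in7\mathbb Z$, add the chords

$$\lambda_{u-1,u+1}=-\tfrac12(\epsilon_{u-1}+\epsilon_{u+1}),\qquad\lambda_{u-1,u+2}=t_{u+1},$$

and call the result $H_1$. Replace the basis vectors $|u\pm1\rangle$ by

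$$x_u=\frac{|u-1\rangle+|u+1\rangle}{\sqrt2},\qquad y_u=\frac{|u-1\rangle-|u+1\rangle}{\sqrt2}.$$

Then $\langle x_u|H_1|x_u\rangle=0$ and $\langle u+2|H_1|y_u\rangle=0$. So $H_1$ splits into clusters joined at the vectors $x_u$, with zero diagonal entry at each junction.

Label the cluster between $x_0$ and $x_7$ in the order

$$x_0,\ 5,\ 7,\ 3,\ y_7,\ 2,\ 4,\ x_7,$$

and treat the others by translation. Consecutive vectors supply the controls for odd sums. For the sums $2,4,\dots,12$ use

$$(x_0,7),\quad(5,3),\quad(5,2),\quad(7,4),\quad(y_7,4),\quad(2,x_7).$$

In each of these pairs, any site supporting one vector is at distance between 2 and 8 from any site supporting the other. In the original basis, $R+R^*$ and $C$ therefore consist of chords of length at most 8. Lemma 2(iii) with $V=H_1/g$, followed by Lemma 1, completes the proof. ∎

Applied to the Anderson model, part (b) gives a random band matrix with finitely dependent entries and purely a.c. spectrum, although its site energies are the original independent ones.

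## IV. Conclusion

Buckling can delocalize any bounded chain completely, with no condition on how its site energies and bonds are arranged. The shortest range of chords that achieves this for all chains is exactly three. With range two, half of the states can always be made to conduct, but singular spectrum may be unavoidable. For the Fibonacci chain, two cluster patterns replace the Cantor spectrum by a single band of unit transmission.

The results have limits. The chords are strong compared with the parent parameters, may have either sign, and must be tuned exactly. We have not computed $g_0$, nor asked which three-dimensional shapes realize a given set of amplitudes. It remains open whether one half is the largest conducting fraction that second neighbor chords can guarantee, and whether the obstruction of Theorem 2 persists at weak disorder.
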